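\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\Omega}
\newcommand{\db}{\overline{\partial}}
\newcommand{\bp}{\overline{\psi}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of potential recovery]{A short proof of unbounded potential recovery in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Astala, Faraco and Rogers proved that Bukhgeim's formula recovers planar potentials in $H^{1/2}$ almost everywhere from the Dirichlet-to-Neumann map, and that it can fail below this regularity. We give a short, self-contained proof of both statements. The remainder term is controlled by an identity for an $H^{-1}$ norm, and the main term by the modulus of a Gaussian. The argument also lowers their bound for the dimension of the exceptional set from $2-s$ to $2-2s$, for potentials with $1/2\le s<1$ derivatives in $L^2$.
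\end{abstract}

\maketitle

\section{Introduction}

Let $\D\subset\R^2=\mathbb{C}$ be a bounded Lipschitz domain, and let $V\in L^2(\R^2)$ be a complex potential that vanishes outside $\D$. Assume that $-\Delta+V$ does not have $0$ as a Dirichlet eigenvalue. Every $f\in H^{1/2}(\partial\D)$ is then the trace of exactly one solution $P_Vf\in H^1(\D)$ of $\Delta u=Vu$, and the Dirichlet-to-Neumann map is given by
$$
\big\langle\Lambda_Vf,\Phi\big\rangle=\int_\D\nabla P_Vf\cdot\nabla\Phi+(VP_Vf)\,\Phi,\qquad \Phi\in H^1(\D).
$$
The problem is to compute $V$ from $\Lambda_V$.

This is a relative of Calder\'on's conductivity problem. In the plane, Nachman~\cite{N} solved it for potentials of conductivity type, and Bukhgeim~\cite{B} introduced quadratic phases to treat general $C^1$ potentials. Uniqueness was extended to $L^p$ with $p>4/3$ by Bl{\aa}sten, Tzou and Wang~\cite{BTW}, and recently to all $p>1$ by C\^arstea and Wang~\cite{CaW} and by Feizmohammadi~\cite{F}. Pointwise recovery by Bukhgeim's formula needs more regularity. Astala, Faraco and Rogers~\cite{AFR} related it to Carleson's convergence problem~\cite{C} and showed that the threshold is $H^{1/2}$. Tejero then treated piecewise smooth potentials~\cite{T1}, and went below the threshold by averaging the formula~\cite{T2}, using the remainder estimate of~\cite{AFR}.

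Our purpose is to give a simpler proof of the theorems of~\cite{AFR}. To state them, for $k\in\mathbb{N}$ and $x\in\D$ put
$$
\psi(z)=\tfrac k8(z-x)^2,\qquad \phi(z)=\psi+\bp=\tfrac k4\,q(z-x),\qquad q(y)=y_1^2-y_2^2.
$$
In Section~\ref{sol} we construct, for all large $k$, the Bukhgeim solutions $u_{k,x}=e^{i\psi}(1+w)$ of $\Delta u=Vu$ that are used in~\cite{AFR}. The candidate for $V(x)$ is
$$
R_kV(x)=\tfrac k{4\pi}\big\langle(\Lambda_V-\Lambda_0)[u_{k,x}],e^{i\bp}\,\big\rangle .
$$
Since $e^{i\bp}$ is harmonic and $P_Vf-P_0f\in H^1_0(\D)$, the definition of $\Lambda_V$ gives Alessandrini's identity
\begin{equation}\label{ale}
R_kV(x)=T_kV(x)+\frac k{4\pi}\int e^{i\phi}Vw,\qquad T_kF(x):=\frac k{4\pi}\int e^{i\phi}F.
\end{equation}
The first theorem shows that $R_kV$ can be computed from the boundary data. It is proved in~\cite{AFR} for $V\in H^s$ with $s>0$.

\begin{thm}\label{far}
Let $V\in L^2$. For all large $k$ and all $x\in\D$ there is a compact operator $\Gamma_{k,x}$ on $H^{1/2}(\partial\D)$, given explicitly in terms of $k$, $x$ and $\Lambda_V-\Lambda_0$, such that $I-\Gamma_{k,x}$ is invertible and
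$$
u_{k,x}|_{\partial\D}=(I-\Gamma_{k,x})^{-1}\big[e^{i\psi}|_{\partial\D}\big].
$$
\end{thm}

To discuss sets of measure zero we need a representative of $V$. Write $I_s=|\cdot|^{s-2}$ and $L^{s,2}=\{I_s*g: g\in L^2(\R^2)\}$. Points at which the convolution is not absolutely convergent are counted as points where the recovery fails.

\begin{thm}\label{dim}
If $V\in L^{s,2}$ and $1/2\le s<1$, then
$$
\dim_H\big\{x\in\D\,:\,R_kV(x)\not\to V(x)\ \text{as}\ k\to\infty\big\}\le2-2s.
$$
\end{thm}

The bound in~\cite{AFR} is $2-s$. When $s>1/2$, the bound $2-2s$ for the main term $T_kV$ also follows from the results of~\cite{BEH,EP}, which do not include the endpoint. Since every function in $H^{1/2}$ has a representative in $L^{1/2,2}$, we obtain the recovery formula.

\begin{cor}\label{ae}
If $V\in H^{1/2}$, then $R_kV(x)\to V(x)$ for almost every $x\in\D$.
\end{cor}

The exponent cannot be lowered, and one example serves for all smaller exponents.

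\begin{thm}\label{sharp}
There is a real potential $V\in\bigcap_{s<1/2}H^s$, supported in $\D$ and without $0$ as a Dirichlet eigenvalue, such that $\limsup_{k\to\infty}|R_kV(x)|=\infty$ for all $x$ in a rectangle of positive area.
\end{thm}

Scattering data at energy $\kappa^2$ lead to the map $\Lambda_{V-\kappa^2}$, that is, to the discontinuous potential $V-\kappa^2\chi_\D$. The corresponding result of~\cite{AFR} follows in the same way.

\begin{thm}\label{energy}
Let $\D$ be a square and $V\in H^{1/2}$, and suppose that $\kappa^2$, in place of $0$, is not a Dirichlet eigenvalue of $-\Delta+V$. Then
$$
\lim_{k\to\infty}R_k[V-\kappa^2\chi_\D](x)+\kappa^2=V(x)\quad\text{for almost every } x\in\D.
$$
\end{thm}

We keep the plan of~\cite{AFR}, which is to split $R_kV$ as in \eqref{ale} and treat $T_k$ as a Schr\"odinger flow, but we replace its two main estimates.

For the remainder, they work in fractional Sobolev spaces, with bounds obtained from van der Corput's lemma by way of Besov spaces and real and complex interpolation. We work in $H^1$, where the remainder is at most $Ck\|e^{i\phi}V\|_{H^{-1}}^2$, and completing a square evaluates this norm (Lemma~\ref{key}). That computation is the familiar factorisation of the Schr\"odinger group through the Fourier transform. The idea of offsetting the factor $k$ by two gains of $k^{-1/2}$ also appears in~\cite{BTW,CaW}.

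For the main term, they use an oscillatory integral lemma of Sj\"olin in each variable, and then a decomposition into dyadic rectangles. We write $|\xi|^{-2s}$ as a superposition of Gaussians, after which absolute values suffice (Lemma~\ref{gauss}). Such superpositions were used by Cazenave and Weissler~\cite{CW} to study the Schr\"odinger evolution of homogeneous data. The linearisation of the maximal function and the use of energies follow \cite{C,BBCR,AFR}.

No estimate from~\cite{AFR} is used. Apart from basic Fourier analysis and Sobolev space theory, we need only the Fredholm alternative and Frostman's lemma. We do not reprove the decay rates in~\cite{AFR}, which the theorems above do not need, or the passage from the scattering amplitude to $\Lambda_{V-\kappa^2}$ in its appendix.

\section{The Bukhgeim solutions}\label{sol}

We write $\widehat F(\xi)=\int e^{-iz\cdot\xi}F(z)\,dz$ and $\|F\|_{H^s}^2=(2\pi)^{-2}\int(1+|\xi|^2)^s|\widehat F|^2$. By Fresnel's integral, the convolution operator $T_k$ satisfies
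\begin{equation}\label{mult}
\widehat{T_kF}(\xi)=e^{-iq(\xi)/k}\,\widehat F(\xi),\qquad F\in L^1\cap L^2.
\end{equation}
Thus $T_kF\to F$ uniformly when $F\in C_c^\infty$. Dominated convergence, combined with the embedding $H^{1/2}\subset L^4$ or the Hausdorff--Young inequality, also shows that
\begin{equation}\label{four}
T_kF\to F\ \text{ in } L^4\quad\text{if}\quad F\in H^{1/2}\ \text{ or }\ \widehat F\in L^{4/3}.
\end{equation}

\begin{lem}\label{key}
Let $F\in L^2$ have compact support. Then
\begin{equation}\label{id}
\|e^{i\phi}F\|_{H^{-1}}^2=\int\frac{|T_kF(y)|^2}{1+k^2|y-x|^2/4}\,dy.
\end{equation}
If $T_kF\to F$ in $L^4$, then $k\|e^{i\phi}F\|_{H^{-1}}^2\to0$ uniformly in $x$.
\end{lem}

\begin{proof}
With $y=x+\frac2k(\xi_1,-\xi_2)$, the phases $\phi(z)-z\cdot\xi$ and $\frac k4q(z-y)$ differ by a real number independent of $z$. Hence $|\widehat{e^{i\phi}F}(\xi)|=\frac{4\pi}k|T_kF(y)|$, and \eqref{id} follows by changing variables from $\xi$ to $y$.

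The weight $h_k(y)=k(1+k^2|y-x|^2/4)^{-1}$ has $\|h_k\|_p=C_p\,k^{1-2/p}$ for $p>1$. So for any $A\in C_c^\infty$, by \eqref{id} and H\"older's inequality,
$$
k\|e^{i\phi}F\|_{H^{-1}}^2=\int|T_kF|^2h_k\le C\big\||T_kF|^2-A\big\|_2+Ck^{-1/3}\|A\|_3.
$$
The right-hand side is independent of $x$ and tends to $C\||F|^2-A\|_2$, which can be made arbitrarily small.
\end{proof}

Fix an open square $Q\supset\overline\D$. Let $\db^{-1}$ and $\partial^{-1}$ denote convolution with $1/(\pi z)$ and $1/(\pi\overline z)$. On compactly supported distributions they are two-sided inverses of $\db=\frac12(\partial_1+i\partial_2)$ and $\partial=\frac12(\partial_1-i\partial_2)$. When applied to data supported in $\overline Q$ and evaluated on $Q$, each gains one derivative in $L^2$. Indeed, we may then cut the kernel off smoothly at a large radius. Its $\db$, respectively $\partial$, derivative becomes $\delta_0$ plus a test function, so its Fourier transform is $O((1+|\xi|)^{-1})$.

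For $F\in H^{-1}(\R^2)$ supported in $\overline\D$, define
$$
LF=\tfrac14\db^{-1}\big[e^{-i\phi}\chi_Q\,\partial^{-1}F\big],\qquad GF=e^{i\psi}L\big[e^{i\bp}F\big].
$$
As $e^{-i\phi}$ has modulus one,
\begin{equation}\label{L}
\|LF\|_{H^1(Q)}\le C\|F\|_{H^{-1}},
\end{equation}
with $C$ independent of $k$ and $x$. Since $\Delta=4\partial\db$, and multiplication by $e^{\pm i\psi}$ commutes with $\db$ while multiplication by $e^{\pm i\bp}$ commutes with $\partial$, we have
\begin{equation}\label{G}
\Delta GF=F\quad\text{and}\quad G\Delta h=h\qquad\text{in } Q
\end{equation}
for every $h\in H^1(\R^2)$ supported in $\overline\D$. Finally, put $SF=L[e^{i\phi}VF]$. This is the operator $\mathrm{S}^k_V$ of~\cite{AFR}.

\begin{lem}\label{small}
If $V\in L^2$, then $\|S\|_{H^1(Q)\to H^1(Q)}\to0$ as $k\to\infty$, uniformly in $x$.
\end{lem}

\begin{proof}
The embedding $H^1(Q)\subset L^4(Q)$ is compact, so by H\"older's inequality the set $\{VF:\|F\|_{H^1(Q)}\le1\}$ is precompact in $L^{4/3}(\D)$. By the dual Sobolev embedding, multiplication by $e^{i\phi}$ maps $L^{4/3}(\D)$ to $H^{-1}(\R^2)$ with norm bounded independently of $k$ and $x$. By Lemma~\ref{key} these operators tend to zero on each test function, uniformly in $x$. They therefore tend to zero uniformly on precompact sets, and \eqref{L} completes the proof.
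\end{proof}

From now on $k$ is so large that $\|S\|\le1/2$ for all $x$. The equation $w=S[1+w]$ then has a unique solution in $H^1(Q)$, and by \eqref{L},
\begin{equation}\label{w}
\|w\|_{H^1(Q)}\le2\|S[1]\|_{H^1(Q)}\le C\|e^{i\phi}V\|_{H^{-1}}.
\end{equation}
The function $u_{k,x}=e^{i\psi}(1+w)$ satisfies
\begin{equation}\label{LS}
u_{k,x}=e^{i\psi}+G[Vu_{k,x}],
\end{equation}
so that $\Delta u_{k,x}=Vu_{k,x}$ by \eqref{G}.

\section{Proof of Theorem~\ref{far}}

As in \cite[Theorem~5]{N} and \cite{AFR}, we derive a Fredholm equation on the boundary. For $f\in H^{1/2}(\partial\D)$, regard $(\Lambda_V-\Lambda_0)f$ as an element of $H^{-1}(\R^2)$ supported on $\partial\D$, and set
$$
\Gamma_{k,x}f=G\big[(\Lambda_V-\Lambda_0)f\big]\big|_{\partial\D}.
$$
The operator $G$ does not involve $V$. Let $h=P_Vf-P_0f\in H_0^1(\D)$, extended by zero. The definition of $\Lambda_V$ says that $(\Lambda_V-\Lambda_0)f=VP_Vf-\Delta h$ in $\R^2$. As $G\Delta h=h$ has zero trace,
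\begin{equation}\label{Gamma}
\Gamma_{k,x}f=G[VP_Vf]\big|_{\partial\D}.
\end{equation}
This operator is compact, because $f\mapsto VP_Vf$ is compact into $L^{4/3}(\D)\subset H^{-1}$. Taking traces in \eqref{LS} gives $(I-\Gamma_{k,x})[u_{k,x}|_{\partial\D}]=e^{i\psi}|_{\partial\D}$.

By the Fredholm alternative, it remains to show that $f=\Gamma_{k,x}f$ forces $f=0$. Let $u=G[VP_Vf]\in H^1(Q)$. By \eqref{G} and \eqref{Gamma}, $u-P_Vf$ is harmonic in $\D$ with zero trace, so it vanishes there. Hence $u=G[Vu]$, which means that $e^{-i\psi}u$ is a fixed point of $S$. Since $\|S\|\le1/2$, we get $u=0$ and so $f=0$. \qed

\section{Potential recovery}

We begin with the second term in \eqref{ale}.

\begin{thm}\label{rem}
If $T_kV\to V$ in $L^4$, then $R_kV-T_kV\to0$ uniformly on $\D$.
\end{thm}

\begin{proof}
Take $\eta\in C_c^\infty(Q)$ equal to one on $\D$. By \eqref{w},
$$
k\Big|\int e^{i\phi}Vw\Big|\le k\|e^{i\phi}V\|_{H^{-1}}\|\eta w\|_{H^1}\le Ck\|e^{i\phi}V\|_{H^{-1}}^2,
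$$
which tends to zero uniformly by Lemma~\ref{key}.
\end{proof}

For the main term we use the Gaussians
$$
K_{r,t}(x)=\int_{\R^2}e^{ix\cdot\xi-itq(\xi)-r|\xi|^2}d\xi,\qquad r>0,\ t\in\R.
$$

\begin{lem}\label{gauss}
Let $1/2\le s<1$. Then, for all $t\in\R$ and $x\ne0$,
$$
\int_0^\infty|K_{r,t}(x)|\,r^{s-1}dr\le C_s|x|^{2s-2}.
$$
\end{lem}

\begin{proof}
We have $K_{r,t}(x)=\frac{\pi}{\sqrt{r^2+t^2}}\exp\big(-\frac{x_1^2}{4(r+it)}-\frac{x_2^2}{4(r-it)}\big)$. Writing $\rho=r+t^2/r$, the integral is therefore
$$
\pi\int_0^\infty r^{s-1/2}\rho^{-1/2}e^{-|x|^2/(4\rho)}\,\frac{dr}r.
$$
The map $r\mapsto t^2/r$ preserves $\rho$ and $dr/r$, and it carries $(0,|t|)$ onto $(|t|,\infty)$. As $s\ge1/2$, the first of these intervals contributes no more than the second. On the second we have $r\le\rho\le2r$, so the whole is at most
$$
2\pi\int_0^\infty r^{s-1}e^{-|x|^2/(8r)}\,\frac{dr}r=C_s|x|^{2s-2}.\qedhere
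$$
\end{proof}

For a Borel probability measure $\mu$, write $E(\mu)=\iint|x-y|^{2s-2}d\mu(x)d\mu(y)$.

\begin{thm}\label{max}
Let $1/2\le s<1$ and $E(\mu)<\infty$. For compactly supported $F\in H^s$,
$$
\int\sup_{k\ge1}|T_kF|\,d\mu\le C_sE(\mu)^{1/2}\|F\|_{H^s}.
$$
\end{thm}

\begin{proof}
For fixed $k$, convergence of $F$ in $L^1$ implies uniform convergence of $T_kF$. So by mollification and Fatou's lemma we may assume that $F\in C_c^\infty$ and that $k$ ranges over a finite set. Choose Borel functions $t$ and $\omega$, with $|\omega|=1$, such that the maximum at $x$ equals $\omega(x)T_{1/t(x)}F(x)$. By \eqref{mult}, the left-hand side is
$$
(2\pi)^{-2}\int\widehat F(\xi)\,m(\xi)\,d\xi,\qquad m(\xi)=\int e^{ix\cdot\xi-it(x)q(\xi)}\omega(x)\,d\mu(x).
$$
By the Cauchy--Schwarz inequality, it is enough to bound $\int|m|^2|\xi|^{-2s}d\xi$ by $C_sE(\mu)$. We insert $|\xi|^{-2s}=c_s\int_0^\infty e^{-r|\xi|^2}r^{s-1}dr$ and, for each fixed $r$, expand $|m|^2$. This gives
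\begin{align*}
\int\frac{|m(\xi)|^2}{|\xi|^{2s}}\,d\xi&=c_s\int_0^\infty\Big(\int|m(\xi)|^2e^{-r|\xi|^2}d\xi\Big)r^{s-1}dr\\
&\le c_s\iint\int_0^\infty\big|K_{r,\,t(x)-t(y)}(x-y)\big|\,r^{s-1}dr\,d\mu(x)d\mu(y),
\end{align*}
which is at most $C_sE(\mu)$ by Lemma~\ref{gauss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dim}]
Write $V=I_s*g$ with $g\in L^2$. As $V\in L^2$, we have $V\in H^s$. By \eqref{four} and Theorem~\ref{rem}, the set in question is the Borel set where $T_kV\not\to V$. Frostman's lemma implies that a Borel set of dimension greater than $2-2s$ carries a probability measure with $E(\mu)<\infty$; see \cite[Chapter~8]{M}. So it suffices to show that $T_kV\to V$ $\mu$-almost everywhere for each such $\mu$.

Since $I_s*I_s=cI_{2s}$, we have $\|I_s*\mu\|_2^2=cE(\mu)$, and hence
\begin{equation}\label{riesz}
\int I_s*|g|\,d\mu\le\|g\|_2\|I_s*\mu\|_2=CE(\mu)^{1/2}\|g\|_2.
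\end{equation}
In particular $V$ is defined $\mu$-almost everywhere. Let $V_n=I_s*g_n\in C_c^\infty$ be the standard mollifications of $V$, where $g_n$ are those of $g$. As $T_kV_n\to V_n$ everywhere, Theorem~\ref{max} and \eqref{riesz} give
\begin{align*}
\int\limsup_{k\to\infty}|T_kV-V|\,d\mu&\le\int\Big(\sup_{k\ge1}|T_k[V-V_n]|+I_s*|g-g_n|\Big)d\mu\\
&\le CE(\mu)^{1/2}\big(\|V-V_n\|_{H^s}+\|g-g_n\|_2\big).
\end{align*}
The right-hand side tends to zero as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{energy}]
In coordinates parallel to the sides of $\D$, the function $\widehat{\chi_\D}$ is $O((1+|\xi_1|)^{-1}(1+|\xi_2|)^{-1})$, so it lies in $L^{4/3}$. By \eqref{four}, Theorem~\ref{rem} applies to $V-\kappa^2\chi_\D$. The previous proof shows, with no spectral assumption, that $T_kV\to V$ almost everywhere. It remains to see that $T_k\chi_\D(x)\to1$ for $x\in\D$.

Take $\eta\in C_c^\infty(\D)$ equal to one near $x$, so that $T_k\eta(x)\to1$. With $p=q(\cdot-x)$ and $X=(1-\eta)\nabla p/|\nabla p|^2$, the divergence theorem gives
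$$
\pi i\,T_k[\chi_\D-\eta](x)=\int_{\partial\D}e^{ikp/4}\,X\cdot n-\int_\D e^{ikp/4}\operatorname{div}X.
$$
The polynomial $p$ is nonconstant on each side of $\D$, since the only lines on which it is constant pass through $x$. It therefore pushes both measures of integration forward to absolutely continuous measures on $\R$, and both integrals tend to zero by the Riemann--Lebesgue lemma.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}

We use the wave packets of~\cite{AFR}, which come from Rogers, Vargas and Vega~\cite{RVV}, but we space their frequencies so widely that trivial bounds control all the packets except one.

Move the origin into $\D$ and rotate the axes by $\pi/4$, so that $\phi=\frac k2(z_1-x_1)(z_2-x_2)$. Fix $0<a\le1/4$ with $[-2a,2a]^2\subset\D$, and a nonnegative $\beta\in C_c^\infty(-a,a)$ with integral one. For $N\ge1$ let
$$
W_N(z)=\beta(Nz_1)\,\beta(z_2)\cos(Nz_2).
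$$
Then $\|W_N\|_1\le1/N$ and $\widehat W_N(\xi)=\frac1{2N}\widehat\beta(\xi_1/N)\big(\widehat\beta(\xi_2-N)+\widehat\beta(\xi_2+N)\big)$. Hence, for $0\le s\le1$,
$$
\|W_N\|_{H^s}\le CN^{s-1/2},\qquad\|\widehat W_N\|_{4/3}\le CN^{-1/4},\qquad\big\||\xi|^2\widehat W_N\big\|_1\le CN^2.
$$
Consider
$$
V=\varepsilon\sum_{j\ge1}j\,W_{N_j},\qquad N_j=2^{3^j}.
$$
The series converges in $H^s$ for every $s<1/2$, and $\widehat V\in L^{4/3}$. For small $\varepsilon>0$, we have $\int|V||u|^2\le\|V\|_2\|u\|_4^2\le\frac12\|\nabla u\|_2^2$ on $H^1_0(\D)$, so $0$ is not a Dirichlet eigenvalue. By \eqref{four} and Theorem~\ref{rem}, it suffices to show that $T_kV(x)$ is unbounded in $k$ for each $x\in[a,2a]\times[-a,a]$.

Fix such an $x$ and note that $W_N(x)=0$. From the definition of $T_k$, and from \eqref{mult} with $|e^{-iq(\xi)/k}-1|\le|\xi|^2/k$, we get
\begin{equation}\label{up}
|T_kW_N(x)|\le C\min\{k/N,\,N^2/k\}.
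\end{equation}
For a lower bound take $k=\lceil2N/x_1\rceil$, so that $1/a\le k/N\le3/a$ and $\delta=kx_1/2-N\in[0,a]$. Substituting $z_1=t/N$, the phase becomes
$$
\phi=\theta-N(z_2-x_2),\qquad\theta=\Big(\frac{kt}{2N}-\delta\Big)(z_2-x_2).
$$
When $|t|,|z_2|\le a$, we have $|\theta|\le1$ and $|\partial_{z_2}\theta|\le2$. Therefore, for large $N$,
\begin{equation}\label{low}
|T_kW_N(x)|=\frac k{8\pi N}\Big|\iint e^{i\theta}\big(1+e^{-2iNz_2}\big)\beta(t)\beta(z_2)\,dt\,dz_2\Big|\ge\frac1{16\pi a}.
\end{equation}
Indeed, the first part of the integral has real part at least $\cos1>1/2$, and the second is $O(1/N)$ after one integration by parts in $z_2$.

Now let $k_j=\lceil2N_j/x_1\rceil$. As $N_{j+1}=N_j^3$, the bound \eqref{up} gives $|T_{k_j}W_{N_l}(x)|\le CN_l^{-2/3}$ whenever $l\ne j$. The series for $V$ converges in $L^1$, so we may apply $T_{k_j}$ term by term. With \eqref{low}, this yields
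$$
|T_{k_j}V(x)|\ge\frac{\varepsilon j}{16\pi a}-C\varepsilon\sum_{l\ge1}l\,N_l^{-2/3}
$$
for large $j$, and the right-hand side tends to infinity. \qed

\end{document}
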